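\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{{\mathbb B^n}}
\newcommand{\Sp}{{\mathbb S^{n-1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathfrak D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Prescribing curvatures on balls without a smallness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prescribe a negative scalar curvature $K$ and a positive boundary mean curvature $H$ on the unit ball of $\R^n$, $n\ge4$. Battaglia, Cruz-Bl\'azquez and Pistoia solved this problem for nearly constant curvatures, under a sign condition on $\de_\nu K$ at the extrema of an auxiliary function. We drop the closeness to constants and allow degenerate extrema. At a global minimum, the sign condition always gives a solution. At a maximum, it gives infinitely many when $n\ge5$, and also when $n=4$ if the Hessian vanishes. For an arbitrary maximum set this holds for almost every member of a one-parameter family of curvatures with the same boundary values. For a class of isolated maxima, of any order of flatness, it holds for the given curvatures.
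\end{abstract}
\maketitle

\section{Introduction}

The Kazdan--Warner problem asks which functions are curvatures of metrics in a given conformal class. When there is a boundary, two curvatures can be prescribed at once. On the unit ball $\B$, the metric $u^{4/(n-2)}|dx|^2$ has scalar curvature $K$ and boundary mean curvature $H$ if and only if $u>0$ solves
\begin{equation}\label{P}\tag{$P$}
\begin{cases}-\frac{4(n-1)}{n-2}\Delta u=Ku^{\frac{n+2}{n-2}}&\text{in }\B,\\[2pt]
\frac2{n-2}\de_\nu u+u=Hu^{\frac n{n-2}}&\text{on }\Sp.\end{cases}
\end{equation}

For $K>0$, nearly constant curvatures are treated in \cite{ALM,BP} and the three-dimensional problem in \cite{DMA}. On half spheres of dimension $n\ge5$ with minimal boundary, Ahmedou and Ben Ayed proved existence under pinching conditions \cite{AB2}. They also constructed clusters of bubbles for the subcritical equation at boundary points where $\de_\nu K>0$ \cite{AB1}.

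For $K<0$ the two nonlinearities compete. Put $k=-K/(n(n-1))$ and $\D=H/\sqrt k$. Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{CMR} obtained solutions on manifolds of nonpositive Yamabe type, when $\D<1$ or $n=3$. Battaglia, Pu and Vaira \cite{BPV} found infinitely many solutions of \eqref{P} for $n\ge5$ and rotationally invariant data. For the disk, see \cite{LRR}. In this paper we assume
\begin{equation}\label{stand}
n\ge4,\qquad K\in C^2(\overline\B),\quad H\in C^2(\Sp),\qquad K<0,\quad \D>1.
\end{equation}

Our starting point is the theorem of Battaglia, Cruz-Bl\'azquez and Pistoia \cite[Theorem 1.2]{BCP}. They take $K=-(1+\e\mathcal K)$ and $H=H_0(1+\e\mathcal H)$, and introduce a combination $\psi=\mathtt a\mathcal K-\mathtt b\mathcal H$ on $\Sp$, with $\mathtt a,\mathtt b>0$. They solve \eqref{P} for small $|\e|$ in each of three cases:
\begin{enumerate}
\item $\de_\nu\mathcal K<0$ at all global maxima of $\psi$;
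\item $\de_\nu\mathcal K>0$ at all global minima of $\psi$;
\item $\psi$ is a Morse function and an index count holds.
\end{enumerate}
Where $\de_\nu\mathcal K$ vanishes, they replace it by a coefficient of higher order.

We remove the smallness of $\e$ from (1) and (2). The role of $\psi$ is taken by the energy of a bubble at $\xi\in\Sp$,
\begin{equation}\label{E}
E(\xi)=\frac{(n-2)^2}{4(n-1)}|\Sp|\int_{H(\xi)}^\infty\big(\tau^2-k(\xi)\big)^{-\frac{n-1}2}d\tau .
\end{equation}
For the data of \cite{BCP}, $E$ equals a constant plus a positive multiple of $\e\psi$, up to $O(\e^2)$. So for small $\e>0$, (1) gives $\de_\nu K>0$ at the global maxima of $E$, and (2) gives $\de_\nu K<0$ at its global minima. For $\e<0$ the two cases are exchanged.

We call a nonempty compact set $\C\subsetneq\Sp$ a \emph{maximum set} if $E$ equals a constant $E_0$ on $\C$, and $E<E_0$ in the rest of a neighbourhood of $\C$. The global maxima of any nonconstant $E$ form such a set. We write $e=E_0-E$. Our first result makes no assumption on the shape of $\C$.

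\begin{theorem}\label{th1}
Assume \eqref{stand}, and let $\C$ be a maximum set on which $\de_\nu K\ge0$. If $n=4$, assume that the Hessian of $E$ vanishes at some point of $\C$. Then, for almost every $t>0$, problem \eqref{P} with curvatures
$$K_t=K-t(1-|x|^2)\qquad\text{and}\qquad H$$
has infinitely many solutions $u_i$. They satisfy $\max u_i\to\infty$, and $u_i\to0$ locally uniformly in $\overline\B\setminus\C$.
\end{theorem}

The parameter $t$ can be dispensed with under a mild condition on $e$.

\begin{theorem}\label{th2}
Assume \eqref{stand}, and let $\xi$ be a strict local maximum of $E$ with $\de_\nu K(\xi)>0$. Let $a=(a^1,\dots,a^{n-1})$ be stereographic coordinates centred at $\xi$. Suppose that there are $\gamma>\frac{n-2}{n-3}$ and $\beta\in[\gamma,\infty]$ such that, near $a=0$,
\begin{equation}\label{flat}
a\cdot\nabla e\ge\gamma e,\qquad e\ge c|a^1|^\beta,\qquad|\nabla e|\le C_{\beta'}\,e^{1-1/\beta'}\quad\text{for all }\beta'\in(1,\beta),
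\end{equation}
where $c>0$ and the second condition is void if $\beta=\infty$. Then \eqref{P} has infinitely many solutions, which behave as in Theorem \ref{th1} with $\C=\{\xi\}$.
\end{theorem}

Condition \eqref{flat} holds if $e$ is smooth and its first nonzero Taylor polynomial is definite, of any degree (at least four if $n=4$). It also holds for $e=\sum_i|a^i|^{\beta_i}$ with $\beta_i\ge2$ ($\beta_i>2$ if $n=4$), and for $e=\exp(-|a|^{-2})$.

At a minimum no further condition is needed.

\begin{theorem}\label{th3}
Assume \eqref{stand}. If $\de_\nu K<0$ at some global minimum point of $E$, then \eqref{P} has a solution.
\end{theorem}

The sign conditions cannot be omitted. Take $K=-(1+\e x_n)$ with $0<\e<1$, and a large constant $H$. Then $\de_\nu K<0$ at the maximum of $E$ and $\de_\nu K>0$ at its minimum. The conformal field $X=\frac12(1+|x|^2)e_n-x_nx$ satisfies $X\cdot\nabla K<0$ in $\B$, so the Kazdan--Warner identity $\int_\B(X\cdot\nabla K)u^{2n/(n-2)}=0$ excludes solutions.

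We have not been able to remove the exceptional null set in Theorem \ref{th1} for a general maximum set. We do not treat case (3), the higher order conditions of \cite{BCP}, or dimensions $n\le3$.

The solutions in Theorems \ref{th1} and \ref{th2} come from a min-max over configurations of $m$ bubbles, with $m$ large. That the interaction of many bubbles can overcome their self-energy is an idea of Bahri and Coron \cite{BC}, and the use of $m$ as a parameter in a reduction is due to Wei and Yan \cite{WY}. A minimax argument with many collinear centres appears in \cite{Neu} for the critical Neumann problem. Our linking set is modelled on the classical cycles of nested spheres in configuration spaces \cite{Co}, and Theorem \ref{th1} uses Struwe's monotonicity trick \cite{St}. The main technical step is a reduction which is uniform in $m$ and allows bubbles with arbitrary positions and unrelated scales. Theorem \ref{th3} uses the approximation scheme of \cite{CMR}, together with an a priori bound valid for all $n\ge4$.

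Section \ref{s2} fixes the notation. Section \ref{s3} carries out the reduction and Section \ref{s4} expands the reduced energy. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s5}, and Theorem \ref{th3} in Section \ref{s6}. One integral estimate is left to the Appendix.

\section{Notation and Preliminaries}\label{s2}

An integral sign without a domain denotes the sum of an interior and a boundary integral, where
$$(p,f)=\Big(\tfrac{n+2}{n-2},\tfrac{n-2}{4(n-1)}K\Big)\ \text{in the interior},\qquad(p,f)=\Big(\tfrac n{n-2},\tfrac{n-2}2H\Big)\ \text{on the boundary}.$$
The solutions of \eqref{P} are the nonzero critical points of
$$J(u)=\frac12\|u\|^2-\int\frac f{p+1}u_+^{p+1},\qquad\langle u,\psi\rangle=\int_\B\nabla u\cdot\nabla\psi+\frac{n-2}2\int_\Sp u\psi .$$
Weak solutions are classical by \cite{Ch}. The constants implicit in $\lesssim$ and $\asymp$ never depend on the number of bubbles.

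\subsection{Conformal frames}
The involution
$$\mathscr I(\bar x,x_n)=\frac{(2\bar x,1-|x|^2)}{|\bar x|^2+(x_n+1)^2}$$
exchanges $\B$ and $\R^n_+$. We use it to transfer the problem to $\R^n_+$. There $\|u\|^2=\int_{\R^n_+}|\nabla u|^2$, and $f$ is bounded together with its first two derivatives. For $z=(a,\la)\in\R^{n-1}\times(0,\infty)$ set
$$T_z(y)=(a,0)+\la\mathscr I(y),\qquad P_z(x)=\Big(\frac{2\la}{|\bar x-a|^2+(x_n+\la)^2}\Big)^{\frac{n-2}2}.$$
A function $u$ on $\R^n_+$ is represented \emph{in the frame $z$} by $(u/P_z)\circ T_z$ on $\B$, while coefficients such as $f$ are composed with $T_z$. This preserves $\langle\cdot,\cdot\rangle$ and $J$, and we keep the same symbols in every frame.

Given points $z_j=(a_j,\la_j)$, we write $P_j=P_{z_j}$ and
$$d_{jl}^2=|a_j-a_l|^2+(\la_j+\la_l)^2,\qquad\e_{jl}=\big(4\la_j\la_l/d_{jl}^2\big)^{\frac{n-2}2}.$$
Thus $\e_{jl}=\cosh^{2-n}(\rho/2)$, where $\rho$ is the hyperbolic distance from $z_j$ to $z_l$. In the frame $z_j$ we have $P_j=1$. With $b_l=T_{z_j}^{-1}(z_l)$ and $\delta_l=1-|b_l|$, we also have $\e_{jl}=(1-|b_l|^2)^{(n-2)/2}$ and
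\begin{equation}\label{Pl}
P_l=\e_{jl}N_l^{-\frac{n-2}2},\qquad N_l(y)=1-2b_l\cdot y+|b_l|^2|y|^2\asymp(\delta_l+|y-b_l|)^2 .
\end{equation}

\subsection{Solutions of the problem with constant curvatures}
Let $k$ and $H$ be evaluated at $a$, and put $\varrho=(H+\sqrt{H^2-k})^{-1}$. Then $k\varrho^2<1$, and
$$V_a(y)=\Big(\frac{2\varrho}{1-k\varrho^2|y|^2}\Big)^{\frac{n-2}2}$$
solves \eqref{P} with $f$ replaced by $f(a)$. Its boundary value is $\bar V_a=(H^2-k)^{-(n-2)/4}$. The \emph{bubble} $U_z\asymp P_z$ is the function represented by $V_a$ in the frame $z$. Derivatives of $U_z$ with respect to $z$ are always taken with the profile $V_a$ frozen.

The energy of $V_a$ tends to $0$ as $H\to\infty$, and its derivative in $H$ is $-\frac{(n-2)^2}{4(n-1)}|\Sp|\bar V_a^{2(n-1)/(n-2)}$. Hence this energy is $E(a)$. Since $V_a$ is a critical point, we also have
\begin{equation}\label{gradE}
\nabla E(a)=-\int\frac{\nabla_{\bar x}f(a)}{p+1}U_z^{p+1}.
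\end{equation}

\begin{lemma}\label{l-bub}
The following hold locally uniformly in the centres.
\begin{enumerate}
\item As $\la\to0$,
$$J(U_z)=E(a)+\mathsf a(a)\la+o(\la),\qquad\la\de_\la J(U_z)=\mathsf a(a)\la+o(\la).$$
Here $\mathsf a$ is $\de_\nu K$ times a positive continuous function.
\item For fixed profiles, $\langle U_{z_j},U_{z_l}\rangle=\mathcal I(\e_{jl})$. As $\e_{jl}\to0$, both $\mathcal I/\e_{jl}$ and $\mathcal I'$ tend to $\mathsf b_{jl}=\frac{n-2}2|\Sp|\bar V_{a_j}\bar V_{a_l}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U(x)=U_{(a,1)}(x+(a,0))$. Then
$$J(U_z)=E(a)-\int\frac{f((a,0)+\la x)-f(a)}{p+1}U^{p+1}.$$
We differentiate in $\la$ and use dominated convergence. The tangential first moments of $U^{p+1}$ vanish, so only the interior term containing $-\de_{x_n}f$ survives.

(2) In the frame $z_j$, with $k$ and $\varrho$ evaluated at $a_l$,
$$U_{z_l}=\e_{jl}(2\varrho)^{\frac{n-2}2}\big(N_l-k\varrho^2|y-b_l|^2\big)^{-\frac{n-2}2},\qquad\mathcal I=\int f(a_j)V_{a_j}^pU_{z_l}.$$
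By rotational symmetry, $\mathcal I$ depends only on $|b_l|$. The bracket is comparable to $N_l$, and its derivative in $|b_l|$ is $O(\sqrt{N_l})$. Let $b_l\to b\in\Sp$ radially. By dominated convergence, $\delta_l\de_{|b_l|}(\mathcal I/\e_{jl})\to0$ and
$$\mathcal I/\e_{jl}\to\bar V_{a_l}\int f(a_j)V_{a_j}^p|y-b|^{2-n}.$$
The last integral is the limit of $\langle V_{a_j},P_l\rangle/\e_{jl}$. Since $P_l$ is harmonic, $\langle V_{a_j},P_l\rangle=\bar V_{a_j}\langle1,P_l\rangle=\frac{n-2}2|\Sp|\bar V_{a_j}\e_{jl}$.
\end{proof}

\subsection{The configuration space}
Sections \ref{s3}--\ref{s5} treat Theorems \ref{th1} and \ref{th2} together. For Theorem \ref{th1} we set $\beta=\infty$, replace $K$ by $K_t$, and let $t$ vary in a fixed interval $[T_0,T]\subset(0,\infty)$. Note that $E$ does not depend on $t$. For Theorem \ref{th2} we set $t=T=0$.

After a conformal change of coordinates, $\C$ is a compact subset of $\R^{n-1}$ containing $0$. If $n=4$ we may assume $e(a)=o(|a|^2)$ as $a\to0$. In Theorem \ref{th2} this follows from \eqref{flat}, because $\gamma>2$. Fix a bounded neighbourhood $\mathcal O$ of $\C$ such that $\mathsf a>0$ on $\overline{\mathcal O}$ and $e>0$ on $\overline{\mathcal O}\setminus\C$, and on which \eqref{flat} holds in the case of Theorem \ref{th2}. Put
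$$\alpha=1-\frac1\beta-\frac1{n-2}\in(0,1),\qquad\mu=m^{1-1/\alpha}.$$
For $z=(z_1,\dots,z_m)$ define
$$\sigma_j=\la_j+\sum_{l\ne j}\e_{jl},\qquad S=\sum_j\sigma_j,\qquad L=\sum_j\la_j,\qquad\M=\{z:\ a_j\in\mathcal O,\ S<\sqrt\mu\}.$$
We regard $\M$ as an open subset of $\R^{nm}$ with coordinates $(a_j,\log\la_j)$. The symbol $o(\cdot)$ refers to $m\to\infty$, uniformly in $z$, $j$ and $t$.

\section{The Linear Theory}\label{s3}

\subsection{One bubble}
Let $g$ be a pair of functions, one on $\B$ and one on $\Sp$. We set
$$|g|_1=\int|g|,\qquad|g|_*=\sup_{y\in\overline\B}\int\frac{|g(x)|}{|x-y|^{n-2}}\,dx,\qquad\ell(\psi)=\int_\Sp y\,\psi\in\R^n.$$

\begin{lemma}\label{l-lin}
Let $a\in\overline{\mathcal O}$, $b\in\R^n$, and let $g$ be bounded. There is a unique pair $(\phi,c)\in H^1(\B)\times\R^n$ with $\ell(\phi)=b$ and
$$\langle\phi,\psi\rangle-\int pf(a)V_a^{p-1}\phi\psi=\int g\psi+c\cdot\ell(\psi)\qquad\text{for all }\psi .$$
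Moreover $\phi$ is continuous, $|\phi|_\infty\lesssim|g|_*+|b|$ and $|\phi|_1+|c|\lesssim|g|_1+|b|$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{CPV}, the kernel of the left-hand side is spanned by the $n$ derivatives $Z_i$ of the bubble with respect to its centre and scale. On $\Sp$ each $Z_i$ is a nonzero multiple of $y_i$. So the Fredholm alternative gives existence and uniqueness, and the estimate $|\phi|_\infty+|c|\lesssim|g|_\infty+|b|$.

The Green function of $\langle\cdot,\cdot\rangle$ is $O(|x-y|^{2-n})$, so the Green potential of $g$ is $O(|g|_*)$. Subtracting this potential from $\phi$ gives the first bound. The second follows by duality.
\end{proof}

\subsection{Rewriting the problem}
Fix a small $\theta>0$, depending only on $n$ and $\alpha$, and put $s=1+\theta$ and $\eta=S^\theta$. We distribute the nonlinearity among the bubbles with the partition of unity
$$\omega_j=P_j^s\Big/\sum_lP_l^s .$$
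Quantities with index $j$, and their norms, are read in the frame $z_j$. There we define
$$v_j=\sum_{l\ne j}P_l,\qquad\Theta_j=\min(v_j,1)^\theta+\omega_jv_j^p,\qquad\Xi_j=\min\big(1,\la_j|y+e_n|^{-1}\big).$$
By \eqref{Pl} and direct integration,
\begin{equation}\label{basic}
|v_j|_1\lesssim\sigma_j,\quad\int|g|v_j\lesssim|g|_*\sigma_j,\quad|f-f(a_j)|\lesssim\Xi_j,\quad|\Xi_j|_1\lesssim\la_j,\quad|\Xi_j|_*\lesssim\la_j^{1/2}\le\eta .
\end{equation}
The next estimate is what makes the reduction uniform in $m$. It is proved in the Appendix.

\begin{lemma}\label{l-kato}
On $\M$ we have $|\Theta_j|_*\lesssim\eta$.
\end{lemma}

Let $A\asymp1$ and $0\le w\lesssim v_j$. We use $0\le1-\omega_j\le v_j^s$ where $v_j\le1$, and $\Theta_j\ge1$ where $v_j>1$. This gives
\begin{align}
|\omega_j(A+w)^q-A^q|+\omega_j(A+w)^{p-1}v_j&\lesssim\Theta_j&&\text{for }q=p-1,\ p,\label{pw1}\\
|\omega_j(A+w)^q-A^q-qA^{q-1}w|&\lesssim\Theta_jv_j&&\text{for }q=p,\ p+1.\label{pw2}
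\end{align}
Write $U_j=U_{z_j}$, and let $\ell_j$ be the functional $\ell$ in the frame $z_j$.

\begin{proposition}\label{p-red}
For $m$ large and $z\in\M$ there are functions $u_j=U_j+\phi_j$ and vectors $c_j\in\R^n$, of class $C^1$ in $(z,t)$, such that $u=\sum_ju_j$ satisfies
\begin{equation}\label{sys}
\langle u_j,\psi\rangle=\int f\omega_ju^p\psi+c_j\cdot\ell_j(\psi)\quad\text{for all }\psi,\qquad\ell_j(u)=0\qquad(1\le j\le m).
\end{equation}
Moreover $|\phi_j|_\infty\lesssim\eta$ and $|\phi_j|_1+|c_j|\lesssim\sigma_j$. In particular $u\asymp\sum_jP_j$ and $J'(u)=\sum_jc_j\cdot\ell_j$.
\end{proposition}

\begin{proof}
Put $w_j=\sum_{l\ne j}u_l$. The $j$-th equation is that of Lemma \ref{l-lin}, with $b=-\ell(w_j)$ and
$$g=g_j=f\omega_j(U_j+\phi_j+w_j)^p-f(a_j)U_j^p-pf(a_j)U_j^{p-1}\phi_j .$$
We solve the system among continuous functions with $\max_j|\phi_j|_\infty\le C_0\eta$, for a large constant $C_0$. On this set $w_j\asymp v_j$. By \eqref{pw1}, $|g_j|\lesssim\Theta_j+\Xi_j+\phi_j^2$, so $|g_j|_*+|b|\lesssim\eta+C_0^2\eta^2$.

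If each $\phi_l$ is changed by at most $\delta$ in its own frame, then $w_j$ changes by at most $\delta v_j$. By \eqref{pw1}, $g_j$ changes by $O(\delta(\Theta_j+\Xi_j+C_0\eta))$, and $b$ changes by $O(\delta\sigma_j)$. So Lemmas \ref{l-lin} and \ref{l-kato} define a contraction, and we obtain a fixed point.

Next, \eqref{pw2} gives
\begin{equation}\label{gj}
g_j=(f-f(a_j))U_j^p+pf(a_j)U_j^{p-1}\sum_{l\ne j}U_l+O\big((\Theta_j+\Xi_j+\eta)v_j+\eta\,\Xi_j+\eta|\phi_j|\big).
\end{equation}
Hence $|g_j|_1\lesssim\sigma_j+\eta|\phi_j|_1$, and Lemma \ref{l-lin} yields $|\phi_j|_1+|c_j|+|g_j|_1\lesssim\sigma_j$.

Finally, write \eqref{sys} on the original ball, with unknowns $(u_j,c_j)\in C(\overline\B)\times\R^n$. Its coefficients are smooth in $(z,t)$, and its linearization is invertible by the contraction estimate. The implicit function theorem gives $C^1$ dependence in $C(\overline\B)$, and then in $H^1$ by \eqref{sys}.
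\end{proof}

\section{Properties of the Reduced Energy}\label{s4}

Define $F(z)=F_t(z)=J(u)-mE_0$, with $u$ given by Proposition \ref{p-red}. Differentiating the constraints $\ell_j(u)=0$ gives
\begin{equation}\label{dF}
\de_{z_j}F=-c_j\cdot(\de_{z_j}\ell_j)(u),\qquad\de_tF_t=(\de_tJ)(u).
\end{equation}
Let $D_{ji}$ denote $\la_j\de/\de a_j^i$ for $i<n$, and $\la_j\de_{\la_j}$ for $i=n$. Put $Z_{ji}=D_{ji}U_j$. Since $\ell_j(U_j)=0$ identically, $(D_{ji}\ell_j)(U_j)=-\ell_j(Z_{ji})$. In the frame $z_j$, the functional $D_{ji}\ell_j$ has a bounded density and $|u-U_j|_1\lesssim\sigma_j$. Therefore
\begin{equation}\label{DF}
D_{ji}F=c_j\cdot\ell_j(Z_{ji})+O(\sigma_j|c_j|),\qquad\text{and so}\qquad|c_j|\lesssim|\nabla F|.
\end{equation}

\begin{proposition}\label{p-exp}
On $\M$ we have
\begin{align}
F&=-\sum_je(a_j)+\sum_j\mathsf a(a_j)\la_j-\sum_{l<j}\mathsf b_{jl}\e_{jl}+o(S),\label{F0}\\
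\la_j\de_{\la_j}F&=\mathsf a(a_j)\la_j-\sum_{l\ne j}\mathsf b_{jl}\,\la_j\de_{\la_j}\e_{jl}+o(\sigma_j).\label{F1}
\end{align}
Let $Y$ be a smooth, compactly supported vector field on $\R^{n-1}$ with $|Y|+|DY|\lesssim1$, and put $Y_j=Y(a_j)$. If $\max_j|Y_j|=o(1)$, then
\begin{equation}\label{F2}
\sum_jY_j\cdot\de_{a_j}F=-\sum_jY_j\cdot\nabla e(a_j)+(n-2)\sum_{l<j}\mathsf b_{jl}\e_{jl}\frac{(a_j-a_l)\cdot(Y_j-Y_l)}{d_{jl}^2}+o(S).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Proof of \eqref{F0}.} Put $\phi=\sum_j\phi_j$ and
$$\mathcal B_j(A,W)=\frac{\omega_j(A+W)^{p+1}-A^{p+1}}{p+1}-A^pW .$$
From $\sum_j\omega_j=1$ and the equation of $U_j$ we get the identity
\begin{gather}
J(u)=\sum_jJ(U_j)-\sum_{l<j}\langle U_j,U_l\rangle+\frac12\|\phi\|^2-\sum_jR_j,\label{id}\\
R_j=\int f\,\mathcal B_j(U_j,u-U_j)+\int(f-f(a_j))U_j^p(u-U_j).\notag
\end{gather}
At $(A,W)=(U_j,\phi_j+w_j)$, inequalities \eqref{pw1} and \eqref{pw2} give
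\begin{equation}\label{Bj}
|\mathcal B_j|+|\de_A\mathcal B_j|+v_j|\de_W\mathcal B_j|\lesssim(\Theta_j+\eta)v_j+\eta|\phi_j| .
\end{equation}
Thus $|R_j|\lesssim\eta\sigma_j$, by \eqref{basic} and Lemma \ref{l-kato}.

The equation of $\phi_j$ has the form $\langle\phi_j,\psi\rangle=\int\tilde g_j\psi$, with $|\tilde g_j|_1\lesssim\sigma_j$ and $|\tilde g_j|_*\lesssim\eta$. In the frame $z_j$ we have $|\phi|\lesssim\eta(1+v_j)$, so $|\langle\phi_j,\phi\rangle|\lesssim\eta\sigma_j$. Hence $\|\phi\|^2\lesssim\eta S$, and \eqref{F0} follows from Lemma \ref{l-bub}.

\emph{Proof of \eqref{F1}.} Testing the equation of $\phi_j$ with $Z_{jn}$ gives $c_j\cdot\ell_j(Z_{jn})=-\int g_jZ_{jn}$. By \eqref{DF}, \eqref{gj} and the linearized equation satisfied by $Z_{jn}$,
$$\la_j\de_{\la_j}F=\la_j\de_{\la_j}J(U_j)-\sum_{l\ne j}\langle Z_{jn},U_l\rangle+O(\eta\sigma_j).$$
Now apply Lemma \ref{l-bub}.

\emph{Proof of \eqref{F2}.} Extend $Y$ to $\R^n_+$ as a horizontal field independent of $x_n$. Let $\Phi_\tau=\mathrm{id}+\tau Y$, and set
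$$U_j^\tau=U_j(\cdot-\tau Y_j),\qquad u^\tau=\sum_jU_j^\tau+\phi\circ\Phi_\tau^{-1},\qquad\zeta_j=(Y-Y_j)\cdot\nabla U_j .$$
Then $|\zeta_j|\lesssim P_j$. Since $u\in C^2(\overline\B)$, the derivative $\dot u$ of $u^\tau$ at $\tau=0$ has finite energy, and
$$\dot u+Y_j\cdot\nabla u=-(Y-Y_j)\cdot\nabla(u-U_j)+\sum_{l\ne j}\zeta_l .$$
On $\de\R^n_+$, the density of $\ell_j$ is $O(P_j^p)$ and its gradient is $O(P_j^p/(\la_j+|\bar x-a_j|))$. An integration by parts therefore gives $\ell_j(\dot u+Y_j\cdot\nabla u)=O(\sigma_j)$. By \eqref{dF}, $Y_j\cdot\de_{a_j}F=-c_j\cdot\ell_j(Y_j\cdot\nabla u)$. Hence
$$\sum_jY_j\cdot\de_{a_j}F=\frac d{d\tau}\Big|_{\tau=0}J(u^\tau)+O\Big(\sum_j\sigma_j^2\Big).$$

Identity \eqref{id} holds for $u^\tau$, with $U_j^\tau$, $\phi\circ\Phi_\tau^{-1}$ and $\omega_j\circ\Phi_\tau^{-1}$ in place of $U_j$, $\phi$ and $\omega_j$. We differentiate its four terms.
\begin{itemize}
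\item By \eqref{gradE}, the derivative of $J(U_j^\tau)$ is $-Y_j\cdot\nabla e(a_j)+O(|Y_j|\la_j)$.
\item By Lemma \ref{l-bub}, the second term gives the sum over pairs in \eqref{F2}, up to $o(S)$.
\item The third term contributes $O(\|\phi\|^2)=o(S)$.
\item In $R_j$ we change variables by $\Phi_\tau$. Then $\omega_j$ is fixed and the Jacobian has a bounded derivative. In the frame $z_j$, the derivatives of $A$, $W$ and $f$ are $O(1)$, $O(v_j)$ and $O(|Y_j|+\Xi_j)$ respectively. By \eqref{Bj}, the derivative of $R_j$ is $O((\eta+|Y_j|)\sigma_j)$.\qedhere
\end{itemize}
\end{proof}

By \eqref{F0}, there are $c,C>0$ such that, for $m$ large,
\begin{equation}\label{two}
cL-\sum_je(a_j)-C\sum_{l<j}\e_{jl}\ \le\ F\ \le\ CL-\sum_je(a_j)-c\sum_{l<j}\e_{jl}.
\end{equation}
In particular,
\begin{equation}\label{pos}
F+S+\sum_je(a_j)\lesssim L\qquad\text{on }\{F\ge0\}.
\end{equation}
Given $c_0>0$, which may depend on $m$, set
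$$r=\mu\log m,\qquad\mathcal N=\{z\in\M:\ F\ge c_0,\ L\le r\}.$$
By \eqref{pos}, $\mathcal N$ is closed in $\R^{nm}$ for $m$ large.

\begin{lemma}\label{l-ps}
Suppose that for infinitely many $m$ there is $c_0>0$ with $\inf_{\mathcal N}|\nabla F|=0$. Then \eqref{P} has a sequence of solutions as in Theorem \ref{th1}.
\end{lemma}

\begin{proof}
Fix such an $m$, and take a sequence in $\mathcal N$ along which $\nabla F\to0$. We may assume that all $a_j$ and $\la_j$ converge. By \eqref{pos} we have $L\gtrsim c_0$, so not all the $\la_j$ tend to zero.

The corresponding functions $u$ are bounded in $H^1$, and $J'(u)\to0$ by \eqref{DF}. Their weak limit $u^{(m)}$ is thus a critical point of $J$. It is comparable to $\sum P_j$, summed over the indices for which $\la_j$ has a positive limit. So it is a positive solution, and $\max u^{(m)}\gtrsim r^{-(n-2)/2}$.

As $m\to\infty$, the centres approach $\C$ by \eqref{pos}. Away from $\C$ we then have $u^{(m)}\lesssim\sum_j\la_j^{(n-2)/2}\le r\to0$.
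\end{proof}

\section{Existence of critical points}\label{s5}

\subsection{The linking}
Consider the chains of equal bubbles along a line,
$$\mathcal L=\{z\in\M:\ \la_1=\dots=\la_m,\ \ a_{j+1}-a_j\in(0,\infty)e_1\text{ for }j<m\}.$$
We view $\mathcal L$ as an open subset of $\R^{m+n-1}$. Its coordinates are $a_1$, the gaps $|a_{j+1}-a_j|$, and the common scale $\la$.

\begin{lemma}\label{l-link}
For $m$ large there are $c_0>0$ and an open set $\Omega\Subset\mathcal L$, both independent of $t$, with the following properties. On $\overline\Omega$ we have $L\lesssim\mu$, and on $\de\Omega$ we have $F_t\le c_0$. Let $\Gamma$ be the class of continuous maps $h:\overline\Omega\to\M$ which equal the identity on $\de\Omega$. Then
$$2c_0\le\mathsf m(t):=\inf_{h\in\Gamma}\ \max_{\overline\Omega}F_t\circ h\lesssim\mu .$$
\end{lemma}

\begin{proof}
Let $z\in\mathcal L$ and $F_T(z)\ge0$. By \eqref{pos}, at least half of the centres satisfy $e(a_j)\lesssim\la$. They lie on a segment of length $O(\la^{1/\beta})$. For $\beta=\infty$ this just says that $\mathcal O$ is bounded. Hence at least $m/5$ gaps have length $O(\la^{1/\beta}/m)$, and
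$$m\big(m\la^{1-1/\beta}\big)^{n-2}\lesssim\sum_{l<j}\e_{jl}\lesssim m\la .$$
This means $m\la^\alpha\lesssim1$, that is, $L\lesssim\mu$.

For $\rho,\kappa_0>0$, define $\pi:\M\to\R^{m+n-1}$ by
$$\pi(z)=\Big(a_1,\ \big(|a_{j+1}-a_j|-3^{-j}\kappa_0\sqrt\rho\big)_{j<m},\ L-\rho\Big).$$
If $\pi(z)=0$, then $|a_j|\le\kappa_0\sqrt\rho$ and $|a_j-a_l|\ge3^{-m}\kappa_0\sqrt\rho$ for $j\ne l$. By \eqref{two},
$$F_t(z)\ge c\rho-m\max_{|a|\le\kappa_0\sqrt\rho}e(a)-C_m\big(\sqrt\rho/\kappa_0\big)^{n-2}.$$
If $n\ge5$, we use $e(a)=O(|a|^2)$ and choose $\kappa_0$ small. If $n=4$, we use $e(a)=o(|a|^2)$ and choose $\kappa_0$ large. In both cases, for $\rho$ small, $F_t\ge2c_0:=c\rho/2$ on $\pi^{-1}(0)$. Moreover $\pi|_{\mathcal L}$ is the restriction of an affine isomorphism, and it has a zero in $\mathcal L$.

Set $\Omega=\{z\in\mathcal L:F_T>c_0\}$. It contains that zero. On $\Omega$ we have $c_0\lesssim L\lesssim\mu$, so $\Omega\Subset\mathcal L$ by \eqref{pos}. By \eqref{dF}, $F_t$ is nondecreasing in $t$, so $F_t\le c_0$ on $\de\Omega$. For $h\in\Gamma$, the map $\pi\circ h$ has Brouwer degree $\pm1$, and hence it vanishes somewhere. This gives the lower bound. The identity map gives the upper bound.
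\end{proof}

From now on $c_0$ is given by Lemma \ref{l-link}. We will use locally Lipschitz vector fields $X$ with $|X|\le1$ that vanish outside $\mathcal N$. Their flows are complete and preserve $\Gamma$.

\subsection{Arbitrary maximum sets}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{dF} and $u\asymp\sum_jP_j$,
\begin{equation}\label{mono}
\de_tF_t\asymp\int_\B(1-|x|^2)u^{\frac{2n}{n-2}}\gtrsim L .
\end{equation}
So $\mathsf m$ is nondecreasing, and $\int_{T_0}^T\mathsf m'\,dt\lesssim\mu$. By Fatou's lemma, for almost every $t\in(T_0,T)$ there is a constant $C_t$ such that $\mathsf m'(t)\le C_t\mu$ for infinitely many $m$. Fix such a $t$ and such an $m$, with $m$ large. By Lemma \ref{l-ps}, it suffices to rule out that $|\nabla F_t|\ge\delta>0$ on $\mathcal N$.

Suppose that this bound holds. For small $\tau>0$, choose $h\in\Gamma$ with
$$\max F_{t+\tau}\circ h\le\mathsf m(t)+(C_t+2)\mu\tau .$$
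Consider the points in the image of $h$ where $F_t\ge\mathsf m(t)-\mu\tau$. There $F_{t+\tau}-F_t\le(C_t+3)\mu\tau$. By \eqref{mono}, $L\lesssim(C_t+3)\mu$ at these points, so $L\le r/6$.

Take a field $X$ with $XF_t\le0$ everywhere, and with $XF_t\le-\delta/2$ where $F_t\ge\frac32c_0$ and $L\le r/2$. In unit time its flow multiplies $L$ by less than $3$. So, for $\tau$ small, it takes all these points below the level $\mathsf m(t)$. The other points of the image stay below that level. This contradicts the definition of $\mathsf m(t)$. Since $[T_0,T]$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Maxima satisfying \eqref{flat}}
Here the parameter $t$ is replaced by an a priori estimate.

\begin{proposition}\label{p-apr}
Under the hypotheses of Theorem \ref{th2}, let $m$ be large. Suppose that $z\in\M$ satisfies
$$F\ge0,\qquad r/4\le L\le r,\qquad|\nabla(F+\varsigma L)|\le4^{-m}\quad\text{for some }\varsigma\in[0,(\log m)^{-1/2}].$$
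Then $F\gtrsim r$.
\end{proposition}

\begin{proof}
By \eqref{pos}, $S\asymp r$ and $\max_j|a_j|=o(1)$. So we may replace $\mathsf a(a_j)$ and $\mathsf b_{jl}$ by their values $\mathsf a,\mathsf b$ at the origin. Relabel the bubbles so that $\la_1\ge\dots\ge\la_m$. Put $\chi_{jl}=|a_j-a_l|^2/d_{jl}^2$. For $l<j$ we have
\begin{equation}\label{chi}
1-\chi_{jl}\le\frac{\la_l}{\la_j}\,\e_{jl}^{\frac2{n-2}}
\end{equation}
and
$$\la_j\de_{\la_j}\e_{jl}=\tfrac{n-2}2(1+o(1))\e_{jl},\qquad\la_l\de_{\la_l}\e_{jl}=\tfrac{n-2}2(2\chi_{jl}-1+o(1))\e_{jl}.$$
So \eqref{F1} gives, for all numbers $\vartheta_j$ with $|\vartheta_j|\le2^m$,
\begin{equation}\label{W}
\frac{2\mathsf a}{(n-2)\mathsf b}\sum_j\vartheta_j\la_j=\sum_{l<j}(\vartheta_j-\vartheta_l+2\chi_{jl}\vartheta_l)\e_{jl}+o\Big(\sum_j|\vartheta_j|\sigma_j\Big)+o(r).
\end{equation}
Moreover, the left-hand side of \eqref{F2} is $o(r)$.

Put $\Lambda=r/m$, and fix $\kappa>0$ so small that $m^{3\kappa}r^{2/(n-2)}\to0$. Steps 1--3 show that towers of bubbles carry a negligible part of the interaction:
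\begin{equation}\label{tow}
\sum_{l<j}(1-\chi_{jl})\e_{jl}=o(r).
\end{equation}

\emph{Step 1: we claim that}
\begin{equation}\label{big}
\sum_{l:\ \la_l>\Lambda m^\kappa}\ \sum_{j>l}\chi_{jl}\e_{jl}=o(r).
\end{equation}
Let $R=\Lambda^{-1/(n-2)}m^{-\kappa/n}$. By \eqref{flat}, \eqref{pos} and H\"older's inequality, $\sum_j|\nabla e(a_j)|\lesssim m\Lambda^{1-1/\beta'}$ for each $\beta'\in(1,\beta)$. We have $m\Lambda^\alpha\le\log m$. Taking $\beta'$ close to $\beta$, we obtain
\begin{equation}\label{force}
\sum_j|\nabla e(a_j)|=o(1/R).
\end{equation}
For $l<j$, let $B_{lj}$ be the closed ball with centre $a_l$ and radius $|a_j-a_l|$, and let $M_{lj}=\sum_{a_i\in B_{lj}}\la_i$. Call the pair \emph{tight} if $|a_j-a_l|\le RM_{lj}$.

By Vitali's lemma, the union of the balls $B_{lj}$ of tight pairs projects onto a set of length at most $6RL$ on each coordinate axis. Let $Y^i$ be a smooth function of $a^i$ alone, vanishing at $0$, whose derivative lies in $[0,1]$ and equals $1$ on this projection. We can arrange that $|Y^i|\le7RL$. Cut $Y$ off outside $\mathcal O$. Then $(a_j-a_l)\cdot(Y_j-Y_l)\ge0$ for all pairs, and it equals $|a_j-a_l|^2$ for tight pairs. By \eqref{F2} and \eqref{force}, the sum of $\chi_{jl}\e_{jl}$ over tight pairs is $o(r)$.

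Now fix $l$, and sum over those $j>l$ for which the pair is not tight, in order of increasing distance from $a_l$. Since $n\ge4$,
$$\sum_j\e_{jl}\lesssim\la_l^{n-3}R^{2-n}\sum_j\la_jM_{lj}^{2-n}\le\la_l^{n-3}R^{2-n}\int_{\la_l}^\infty\tau^{2-n}d\tau\lesssim R^{2-n}=o(\Lambda m^\kappa).$$
At most $r/(\Lambda m^\kappa)$ indices $l$ occur in \eqref{big}, so the claim follows.

\emph{Step 2: large scales.} In \eqref{W} take
$$\vartheta_j=-\frac{\log_+\big(\la_j/(\Lambda m^\kappa)\big)}{\log m}\in[-1,0].$$
These numbers are nondecreasing in $j$, and the left-hand side of \eqref{W} is nonpositive. So \eqref{big} gives $\sum_{l<j}(\vartheta_j-\vartheta_l)\e_{jl}=o(r)$. If $\la_l\ge\Lambda m^{2\kappa}$ and $\la_l\ge m^\kappa\la_j$, then $\vartheta_j-\vartheta_l\ge\kappa$. Hence the total interaction of such pairs is $o(r)$.

\emph{Step 3: small scales.} Let $j_0$ be the first index with $\la_{j_0}\le\Lambda m^{-\kappa}$, if there is one. Set $\vartheta_j=0$ for $j<j_0$, $\vartheta_{j_0}=1$, and
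$$\vartheta_j=\vartheta_{j-1}\min\big\{2,(\la_{j-1}/\la_j)^{1/2}\big\}\qquad\text{for }j>j_0.$$
Then $\vartheta_j\la_j\le\Lambda m^{-\kappa}$, so $\sum_j\vartheta_j\la_j=o(r)$.

Let $l<j$. If $\la_l\ge4\la_j$, then $\vartheta_j\ge2\vartheta_l$. Otherwise $\chi_{jl}\ge\frac12$ by \eqref{chi}. In both cases $\vartheta_j-\vartheta_l+2\chi_{jl}\vartheta_l\ge\vartheta_j/2$. The error in \eqref{W} can therefore be absorbed, and $\sum_{l<j}\vartheta_j\e_{jl}=o(r)$. So the pairs with $\la_j\le\Lambda m^{-\kappa}$ have total interaction $o(r)$.

Every pair not covered by Steps 2 and 3 has $\la_l/\la_j\le m^{3\kappa}$. For such a pair, $1-\chi_{jl}=o(1)$ by \eqref{chi}. This proves \eqref{tow}.

\emph{Step 4: conclusion.} Put $I=\mathsf b\sum_{l<j}\e_{jl}$. By \eqref{tow} and \eqref{W} with $\vartheta_j\equiv1$,
$$(n-2)I=\mathsf aL+o(r).$$
Next apply \eqref{F2} with $Y(a)=a$ on $\mathcal O$. Together with \eqref{flat}, it gives
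$$\gamma\sum_je(a_j)\le(n-2)I+o(r).$$
By \eqref{F0},
$$F\ge\Big(1-\frac1\gamma-\frac1{n-2}\Big)\mathsf aL+o(r).$$
The bracket is positive because $\gamma>\frac{n-2}{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $m$ be large, and suppose that $\inf_{\mathcal N}|\nabla F|>0$. We have $F\le C_1\mu$ on $\overline\Omega$, with $C_1$ independent of $m$. Put $\varsigma_0=(\log m)^{-1/2}$.

Consider a point where $0\le F\le C_1\mu$ and $r/4\le L\le r$. Since $\mu=o(r)$, Proposition \ref{p-apr} shows that the segment from $\nabla F$ to $\nabla(F+\varsigma_0L)$ is at distance at least $4^{-m}$ from the origin. So some unit vector decreases both $F$ and $F+\varsigma_0L$ at rate at least $4^{-m}$. A partition of unity now gives $\delta>0$ and a field $X$ such that, on $\{F\le C_1\mu\}$:
\begin{itemize}
\item $XF\le0$;
\item $XF\le-\delta$ where $F\ge\frac32c_0$ and $L\le\frac34r$;
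\item $X(F+\varsigma_0L)\le0$ where $L\ge r/2$.
\end{itemize}
Along a flow line starting in $\overline\Omega$, $F$ drops by at most $C_1\mu$. Hence $L\le r/2+C_1\mu/\varsigma_0\le\frac34r$ for all times. After a finite time, the flow has taken $\overline\Omega$ into $\{F\le\frac32c_0\}$. This contradicts Lemma \ref{l-link}. So $\inf_{\mathcal N}|\nabla F|=0$ for all large $m$, and Lemma \ref{l-ps} applies.
\end{proof}

\section{The case of a minimum}\label{s6}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1: a path below $\min E$.} Place the minimum point at $a=0$. For $h>\sqrt{k(0)}$, let $U^h$ be the bubble at $(0,\la)$ built with the constants $k(0)$ and $h$. Set $U^\infty=0$. Let $\mathcal E(h)$ be given by \eqref{E} with $h$ in place of $H$. As in Lemma \ref{l-bub},
$$J(U^h)=\mathcal E(h)-(h-H(0))\mathcal E'(h)+\mathsf a_h\la+o(\la),\qquad\mathsf a_h<0,$$
uniformly for $h$ bounded away from $\sqrt{k(0)}$.

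Since $\mathcal E''>0$, the sum of the first two terms has a strict maximum at $h=H(0)$, with value $\min E$. This sum tends to $0$ as $h\to\infty$, and to $-\infty$ as $h\to\sqrt{k(0)}$. So for small $\la$ we obtain a path from $0$ to $\{J<0\}$ on which $\max J<\min E$.

\emph{Step 2: approximation.} Replace the boundary exponent by $q_i\uparrow\frac n{n-2}$, the interior exponent by $2q_i-1$, and $H$ by $tH$. The new functional has the form $\mathcal A-t\mathcal A'$, with $\mathcal A$ coercive and $\mathcal A'\ge0$. For large $i$ and $t$ near $1$ it has the mountain pass geometry. By \cite[Theorem 1.1]{Je}, it then has a bounded Palais--Smale sequence at the mountain pass level for almost every such $t$. The exponents are subcritical, so a subsequence converges. We obtain $t_i\to1$ and positive solutions $u_i$ whose energies $J_i$ satisfy
\begin{equation}\label{lev}
0<c\le J_i\le\min E-c .
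\end{equation}

\emph{Step 3: concentration points.} Let $\alpha_i=1/(q_i-1)$, so that $\alpha_i\downarrow\frac{n-2}2$. The Keller--Osserman estimate gives $u_i\lesssim(1-|x|)^{-\alpha_i}$. By \cite{CFS}, every positive solution on $\R^n_+$ with constant curvatures satisfying \eqref{stand} is a bubble.

We apply Schoen's selection procedure, as in \cite{HL,CMR}. Start from any boundary point, and let $d$ denote the distance to the points chosen so far. As long as $\max d^{\alpha_i}u_i$ exceeds a large fixed constant, rescale $u_i$ at a maximum point $x$ of $d^{\alpha_i}u_i$ by the factor $u_i(x)^{-1/\alpha_i}$. By the two facts above, the rescaled function is close to a bubble. Add the boundary point nearest to $x$.

For large $i$ this produces $n_i\ge1$ boundary points such that
$$u_i\lesssim d^{-\alpha_i},\qquad|\nabla u_i|\lesssim d^{-\alpha_i-1}.$$
All these points but the first are centres of disjoint balls on which the rescaled $u_i$ is $C^1$-close to a bubble. Define
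$$\mathsf N=\int_\B(\de_{|x|}u_i)^2,\qquad\mathsf T=\int_\B|\nabla u_i|^2-\mathsf N,\qquad\mathsf P=\frac1{q_i}\int_\B|f|u_i^{2q_i},$$
$$\mathsf R=\int_\B(1-|x|)\big(|\nabla u_i|^2+u_i^{2q_i}\big)+\int_\B u_i^2+\int_\Sp u_i^2 .$$
Since $2\alpha_i\ge n-2$, each of the disjoint balls contributes at least a fixed amount to $\mathsf T$. Hence
\begin{equation}\label{TR}
n_i-1\lesssim\mathsf T,\qquad\mathsf R\lesssim\int_\B d^{\frac12-n}+\int_\Sp d^{\frac32-n}\lesssim n_i^{1-\frac1{2n}} .
\end{equation}
For the last inequality, split the integrals at $d=n_i^{-1/n}$.

\emph{Step 4: a bound in $H^1$.} Testing the equation with $\frac12(|x|^2-1)x\cdot\nabla u_i$ gives $\mathsf N=\mathsf T+\mathsf P+O(\mathsf R)$. Testing it with $u_i$ gives $t_i\int_\Sp fu_i^{q_i+1}=\mathsf N+\mathsf T+q_i\mathsf P+O(\mathsf R)$. Substituting these in the energy, we find
\begin{equation}\label{JT}
J_i=\frac{q_i-1}{q_i+1}\,\mathsf T+O(\mathsf R).
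\end{equation}
By \eqref{lev} and \eqref{TR}, the quantities $n_i$, $\mathsf T$ and $\mathsf R$ are bounded.

Now use the anisotropic Sobolev inequality $\|\varphi\|_{L^{2n/(n-2)}}\lesssim\prod_{j=1}^n\|\de_j\varphi\|_{L^2}^{1/n}$ of \cite{Tr} in polar charts near $\Sp$, and the Keller--Osserman estimate elsewhere. This gives $\mathsf P\lesssim(1+\mathsf N)^{1/(n-2)}$, and so $\mathsf N\lesssim1+\mathsf N^{1/(n-2)}$. Since $n\ge4$, the sequence $u_i$ is bounded in $H^1$.

\emph{Step 5: the limit.} Along a subsequence, $u_i$ converges weakly to a nonnegative weak solution of \eqref{P}. It remains to show that this limit is not zero. Suppose that it is. Then $u_i\to0$ in $C^1_{\rm loc}$ away from finitely many points. The majorants in \eqref{TR} are uniformly integrable, so $\mathsf R\to0$.

Also $\max u_i\to\infty$, since otherwise $J_i\to0$. Rescaling at a maximum point gives a bubble $U$ at some $\xi'\in\Sp$. The computation of Step 4 on $\R^n_+$, with the field $x_ne_n$, shows that $\int_{\R^n_+}|\nabla_{\bar x}U|^2=(n-1)E(\xi')$. Since $\frac{q_i-1}{q_i+1}\to\frac1{n-1}$, Fatou's lemma and \eqref{JT} give $\liminf J_i\ge E(\xi')\ge\min E$. This contradicts \eqref{lev}.
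\end{proof}

\section{Appendix: Proof of Lemma \ref{l-kato}}

We work in the frame $z_j$, and we take $\theta<1/n$. By H\"older's inequality,
$$|\min(v_j,1)^\theta|_*\lesssim|v_j|_1^\theta\lesssim\eta .$$
It remains to estimate $\omega_jv_j^p$. Let $\Sigma$ be $\B$ or $\Sp$, with the corresponding exponent $p$. Then $\dim\Sigma+2-n=\frac{n-2}2(p-1)$ and $p-s>\theta$. Fix $x\in\overline\B$ and $0<\rho\le2$. Put $\bar\rho=\rho^{(n-2)/2}$ and, for $l\ne j$,
$$\pi_l=\bar\rho\,\e_{jl}\,(\rho+\delta_l+|x-b_l|)^{2-n}.$$

Let $\tau=\max(p-s,1)$. Since $n\ge4$, we have $(n-2)\tau<\dim\Sigma$. So \eqref{Pl} gives
$$\int_{\Sigma\cap B_\rho(x)}P_l^\tau\lesssim\rho^{\dim\Sigma}(\pi_l/\bar\rho)^\tau .$$
By the inequalities of Minkowski and H\"older, for any set $\mathcal J$ of indices different from $j$,
\begin{equation}\label{avg}
\rho^{2-n}\int_{\Sigma\cap B_\rho(x)}\Big(\sum_{l\in\mathcal J}P_l\Big)^{p-s}\lesssim\bar\rho^{\,\theta}\Big(\sum_{l\in\mathcal J}\pi_l\Big)^{p-s}.
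\end{equation}

We have $\sum_l\pi_l\le S/\bar\rho$. Since $\e_{jl}\asymp\delta_l^{(n-2)/2}$, we also have $\pi_l\lesssim1$. For $l\ne l'$, the triangle inequality gives
$$\pi_l\pi_{l'}\lesssim\Big(\frac{\delta_l\delta_{l'}}{(\delta_l+\delta_{l'}+|b_l-b_{l'}|)^2}\Big)^{\frac{n-2}2}\lesssim\e_{ll'} .$$
The last step uses the formula for the hyperbolic distance in the ball. Let $l_0$ be an index that maximizes $\pi_l$. Then $\pi_l^2\le\pi_l\pi_{l_0}$, and therefore
$$\Big(\sum_{l\ne l_0}\pi_l\Big)^2\le\sum_{l\ne l'}\pi_l\pi_{l'}\lesssim S .$$

Put $v'=v_j-P_{l_0}$. We have $\omega_j\le P_{l_0}^{-s}$, and $\omega_j\le m^\theta(v')^{-s}$ by H\"older's inequality. Hence
$$\omega_jv_j^p\lesssim P_{l_0}^{p-s}+m^\theta(v')^{p-s}.$$
Now \eqref{avg} yields
$$\rho^{2-n}\int_{\Sigma\cap B_\rho(x)}\omega_jv_j^p\lesssim\bar\rho^{\,\theta}\Big[\min(1,S/\bar\rho)^{p-s}+m^\theta\min(\sqrt S,S/\bar\rho)^{p-s}\Big].$$
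Summing over dyadic values of $\rho$, we obtain
$$|\omega_jv_j^p|_*\lesssim S^\theta+m^\theta S^{\frac1{n-2}} .$$
On $\M$ we have $m\le S^{-2\alpha/(1-\alpha)}$. So the last term is at most $S^\theta$ when $\theta$ is small enough.\qed

\end{document}
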